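\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\X{\mathcal X}
\newcommand\jx{\langle x\rangle}
\newcommand\Step[1]{\par\medskip\noindent{\sc Step~#1.}\quad}

\begin{document}

\title[Dissipative nonlinear Schr\"odinger equation]{Asymptotic behavior for a dissipative nonlinear Schr\"odinger equation in the full subcritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $i\partial_tu+\Delta u=\lambda|u|^\alpha u$ on $\R^N$ with $\Im\lambda<0$. For every $0<\alpha<\frac2N$ and a class of arbitrarily large, oscillating, nonvanishing initial values, we obtain an asymptotic profile with relative error $O(1/t)$, uniformly in space. This removes the condition $\alpha>\frac2{N+2}$ from a theorem of Cazenave, Han and Naumkin. In dimension one we also determine when the nonvanishing assumption can be dropped: it can if $1<\alpha<2$, and it cannot if $0<\alpha\le1$. In dimension two it can be dropped if $\frac45<\alpha<1$.
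\end{abstract}

\maketitle

\section{Introduction}

This article concerns the large-time behavior of the solutions of
\begin{equation}\tag{NLS}\label{NLS}
i\partial_tu+\Delta u=\lambda|u|^\alpha u,\qquad u(0,x)=u_0(x),
\end{equation}
on $\R^N$. We assume throughout that $\Im\lambda<0$ and $0<\alpha<\frac2N$. The Cauchy problem is then globally well-posed in $L^2(\R^N)$ and in $H^1(\R^N)$, see \cite[Proposition~2.1]{CH}.

At the critical power $\alpha=\frac2N$, dissipation improves the free decay rate to $(t\log t)^{-N/2}$ for large classes of solutions \cite{Shi,CN2}. Below this power one expects the rate $t^{-1/\alpha}$. For small data and $\alpha$ close to $\frac2N$, this rate and an asymptotic profile were obtained in \cite{KS1,HLN2,KN}. Arbitrary data in $H^1\cap L^2(|x|^2dx)$ were treated in \cite{KS2} when $N=1$, $\alpha$ is close to $2$, and
\begin{equation}\label{strong}
\alpha|\Re\lambda|\le2\sqrt{\alpha+1}\,|\Im\lambda|.
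\end{equation}
Still for $N=1$ and under \eqref{strong}, Liu and Zhang \cite{LZ} proved the decay for $\alpha>\frac43$, a profile for $\alpha>\frac{7+\sqrt{145}}{12}\approx1.59$, and the limit \eqref{limit} below for $\alpha>\frac{5+\sqrt{89}}8\approx1.80$. Upper bounds for the $L^2$ norm are known for all $\alpha<\frac2N$, see \cite{HLN1} and, without \eqref{strong}, \cite{KMS}. They give no profile.

For general $N$ and $\lambda$, Cazenave and Han \cite{CH} considered data
\begin{equation}\label{data}
u_0(x)=e^{i\frac{b|x|^2}4}v_0(x),\qquad b>0,
\end{equation}
with $b$ large and $v_0$ smooth and nonvanishing, for $\alpha$ close to $\frac2N$. Cazenave, Han and Naumkin \cite{CHN} reached the range $\frac2{N+2}<\alpha<\frac2N$, and asked whether the lower bound on $\alpha$ is necessary \cite[Remark~1.2~(vi)]{CHN}. We show that it is not. We then examine the nonvanishing assumption.

To state the results, we set
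\[
\gamma=1-\frac{N\alpha}2,\qquad\beta=\frac\gamma\alpha=\frac1\alpha-\frac N2,\qquad\kappa=\frac{\Re\lambda}{|\Im\lambda|},\qquad c_b=\frac{|\Im\lambda|}{\beta b},
\]
and $\Phi_\rho(\zeta)=\zeta(1+\rho|\zeta|^\alpha)^{-\frac{1+i\kappa}\alpha}$. The profile associated with $\omega:\R^N\to\C$ is
\[
z_\omega(t,x)=(1+bt)^{-\frac N2}e^{i\frac{b|x|^2}{4(1+bt)}}\,\Phi_{c_b[(1+bt)^\gamma-1]}\Bigl(\omega\Bigl(\frac x{1+bt}\Bigr)\Bigr).
\]
We fix a real number $n$ and an integer $K$ such that
\begin{equation}\label{nK}
n>\frac N2,\qquad K>\frac N2+3+\frac2\alpha+|\kappa|,
\end{equation}
and we let $J=K+\lceil n\rceil$, $n_j=\max\{n+K-j,0\}$ and $\jx=(1+|x|^2)^{1/2}$. We denote by $\X$ the space of $v\in H^J(\R^N)$ such that
\[
\|v\|_\X=\|\jx^nv\|_{L^\infty}+E(v)<\infty,\qquad E(v)^2=\sum_{K\le|\nu|\le J}\|\jx^{n_{|\nu|}}D^\nu v\|_{L^2}^2 .
\]
Our main result covers all subcritical powers.

\begin{thm}\label{T1}
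Let $N\ge1$, $\Im\lambda<0$ and $0<\alpha<\frac2N$. Assume \eqref{nK} and let $v_0\in\X$ satisfy
\begin{equation}\label{below}
\inf_{x\in\R^N}\jx^n|v_0(x)|>0.
\end{equation}
There exist $b_0,C$ with the following property. If $b\ge b_0$ and $u$ is the solution of \eqref{NLS}, \eqref{data}, then there is a continuous function $\omega$ with $|\omega/v_0-1|\le C/b\le\frac12$ such that
\begin{equation}\label{relative}
\Bigl|\frac{u(t,x)}{z_\omega(t,x)}-1\Bigr|\le\frac C{b(1+bt)},\qquad t\ge0,\ x\in\R^N.
\end{equation}
Moreover,
\begin{equation}\label{limit}
\lim_{t\to\infty}t\|u(t)\|_{L^\infty}^\alpha=\frac{2-N\alpha}{2\alpha|\Im\lambda|},
\end{equation}
and $(1+bt)^{\beta(1-\frac N{2n})}\|u(t)\|_{L^2}$ stays between two positive constants.
\end{thm}

The next theorem requires no lower bound on $v_0$.

\begin{thm}\label{T2}
Let $\Im\lambda<0$, let $u$ be the solution of \eqref{NLS}, \eqref{data}, and assume one of the following.
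\begin{enumerate}[{\rm(i)}]
\item $N\in\{1,2\}$, $\frac4{N+3}<\alpha<\frac2N$, $b\ge1$ and $\|v_0\|_{H^{3/2}}\le\varepsilon_0b^{1/\alpha}$, where $\varepsilon_0=\varepsilon_0(N,\alpha,\lambda)>0$ is sufficiently small.
\item $N=1$, $\frac43<\alpha<2$, \eqref{strong} holds, $b>0$ and $u_0\in H^1(\R)\cap L^2(\R,x^2dx)$.
\end{enumerate}
Then there exist $\omega\in L^2\cap L^\infty$ and $C,\delta>0$ such that
\begin{equation}\label{asym}
t^\beta\|u(t)-z_\omega(t)\|_{L^2}+t^{\frac1\alpha}\|u(t)-z_\omega(t)\|_{L^\infty}\le Ct^{-\delta},\qquad t\ge1.
\end{equation}
If $u_0\ne0$, then $\omega\ne0$ and \eqref{limit} holds.
\end{thm}

For $N=1$ the range in (i) is $1<\alpha<2$. It cannot be enlarged, even for smooth data.

\begin{thm}\label{T3}
Let $N=1$, $\Im\lambda<0$ and $0<\alpha\le1$. For all $v_0$ in a dense $G_\delta$ subset of $H^\infty(\R)=\bigcap_lH^l(\R)$ and for all $b>0$, the solution of \eqref{NLS}, \eqref{data} has the following property: there is no measurable $\omega$ and no $\delta>0$ such that $\|u(t)-z_\omega(t)\|_{L^\infty}=O(t^{-\frac1\alpha-\delta})$ as $t\to\infty$.
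\end{thm}

\begin{rem}
We add a few comments on these statements.
\begin{enumerate}[{\rm(i)}]
\item The data allowed in \cite[Theorem~1.1]{CHN} satisfy our assumptions: in the notation of that paper, take $K=2m+2+k$. The profiles agree, with $1+f_0=|v_0/\omega|^\alpha$. The condition $n>20/\alpha^2$ imposed there is replaced by $n>\frac N2$, which only says that $v_0\in L^2$. Estimate \eqref{relative} gives \eqref{asym} with $\delta=1-\frac{\beta N}{2n}$ whenever this number is positive, and it gives the $L^\infty$ part of \eqref{asym} with $\delta=1$ in all cases.
\item Theorem~\ref{T2}~(i) applies to every $v_0\in H^{3/2}$ if $b$ is large, for instance to Gaussians and to compactly supported functions. It also applies to small data with $b=1$. Part (ii) lowers the thresholds of \cite{LZ} for the profile and for \eqref{limit} to $\frac43$. It relies on the decay estimate of \cite{LZ}.
\item Some questions remain open. Outside case (ii), we do not know whether the largeness of $b$ (or the smallness of $v_0$) can be removed. For $N\ge2$ we do not know the exact range in which \eqref{below} can be dropped. Theorem~\ref{T3} excludes the profile, but it does not decide whether \eqref{limit} holds.
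\end{enumerate}
\end{rem}

As in \cite{CN1,CN2,CH,CHN}, we use the pseudo-conformal transformation
\begin{equation}\label{pc}
u(t,x)=s^{\frac N2}e^{i\frac{bs|x|^2}4}v(s,sx),\qquad s=\frac1{1+bt}.
\end{equation}
The new time $s$ decreases from $1$ to $0$, and \emph{a dot stands for $-\partial_s$}. With $F(\zeta)=|\zeta|^\alpha\zeta$ and $\rho(s)=c_b(s^{-\gamma}-1)$, equation \eqref{NLS} becomes
\begin{equation}\tag{NLS$_b$}\label{NLSb}
\dot v=\frac ib\Delta v-\frac{1+i\kappa}\alpha\,\dot\rho\,F(v),\qquad v(1)=v_0 .
\end{equation}
If the Laplacian is omitted, the solution is $\Phi_{\rho(s)}(v_0)$, which has size $s^\beta$.

The restriction on $\alpha$ in \cite{CHN} appears when the highest relative derivatives $D^\nu v/v$ are estimated, since dividing by $v$ costs a factor $s^{-\beta}$. We pay this price only at order $K$. The energy of order $K$ grows like a power of $1/s$ whose exponent does not depend on $K$, so interpolation makes the loss integrable at low order. Rapid growth of high derivatives is already allowed in \cite{CHN}. Its combination with interpolation is familiar from the stability theory of big bang singularities, see \cite{FRS}.

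If $v$ has zeros, the number of available derivatives is limited and this argument fails. We show instead that a Besov norm of order less than $\frac32$ grows more slowly than any power of $1/s$. For this we use a theorem of Bourdaud and Meyer at low frequencies and a normal form correction of the energy at high frequencies. (A related corrected energy appears in \cite{Sha} for a problem on the torus.) Near a simple zero the profile varies on the scale $s^\beta$, while dispersion acts on the scale $s^{1/2}$. For $N=1$ the two scales coincide when $\alpha=1$, and this is the origin of Theorem~\ref{T3}.

Section~\ref{sPre} collects preliminary estimates. Theorem~\ref{T1} is proved in Sections~\ref{sApr} and~\ref{sAsy}, Theorem~\ref{T2} in Sections~\ref{sZer} and~\ref{sAsy2}, and Theorem~\ref{T3} in Section~\ref{sCex}.

\section{Preliminary estimates}\label{sPre}

Derivatives of maps $\C\to\C$ are taken in the real sense. We have
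\begin{equation}\label{Fprime}
F'(\zeta)w=\bigl(1+\tfrac\alpha2\bigr)|\zeta|^\alpha w+\tfrac\alpha2|\zeta|^{\alpha-2}\zeta^2\bar w,
\end{equation}
and therefore
\begin{equation}\label{quad}
\Re\bigl[(1+i\kappa)(F'(\zeta)w)\bar w\bigr]\ge\bigl(1+\tfrac\alpha2-\tfrac\alpha2\sqrt{1+\kappa^2}\bigr)|\zeta|^\alpha|w|^2\ge-\tfrac{\alpha|\kappa|}2|\zeta|^\alpha|w|^2 .
\end{equation}
The middle term is nonnegative under \eqref{strong}. The maps $\Phi_\rho$ form the flow of the vector field $-\frac{1+i\kappa}\alpha F$. Uniformly in $\rho\ge0$, they satisfy
\begin{equation}\label{Phi}
|\Phi_\rho'(\zeta)|\le C,\qquad|\Phi_\rho''(\zeta)|\le C|\zeta|^{-1}.
\end{equation}

We first consider the space $\X$. We divide $\R^N$ into the cube $[-1,1]^N$ and the $3^N-1$ cubes of side $2\cdot3^l$ which make up each shell $[-3^{l+1},3^{l+1}]^N\setminus[-3^l,3^l]^N$, $l\ge0$. If $Q$ is one of these cubes and $R=R_Q$ is its side, then $\jx\simeq R$ on $Q$. For $K\le j\le J$, let
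\[
|g|_{j,Q}=\|D^jg\|_{L^2(Q)}+R^{\frac N2-j}\|g\|_{L^\infty(Q)},
\]
where $D^j$ stands for all derivatives of order $j$. Since $\sum_QR^{N-2K}<\infty$,
\begin{equation}\label{sumQ}
\sum_Q\sum_{j=K}^JR^{2n_j}|v|_{j,Q}^2\le C\|v\|_\X^2 .
\end{equation}
The Gagliardo--Nirenberg inequalities give, with constants independent of $Q$,
\begin{gather}
\|D^lg\|_{L^{2j/l}(Q)}\le C\|g\|_{L^\infty(Q)}^{1-l/j}|g|_{j,Q}^{l/j},\qquad1\le l\le j,\label{GN}\\
\|g\|_{C^4(Q)}\le C\|g\|_{L^\infty(Q)}+C\|D^Kg\|_{L^2(Q)} .\label{Sob}
\end{gather}
The first follows by scaling, the second by working on unit cubes contained in $Q$. By \eqref{GN}, the chain rule and H\"older's inequality,
\begin{equation}\label{Moser}
|G(g)|_{j,Q}\le C|g|_{j,Q}
\end{equation}
if $G$ is smooth on $\C\setminus\{0\}$ and $g$ takes values in a fixed compact subset of $\C\setminus\{0\}$.

The following statement is a variant of the local theory of \cite{CN1,CN2}. We write $\mathcal K(v)=\|v\|_\X+(\inf\jx^n|v|)^{-1}$.

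\begin{prop}\label{LWP}
If $\mathcal K(v_0)<\infty$, then there exists $s_*\in[0,1)$ such that the solution of \eqref{NLSb} belongs to $C((s_*,1],\X)$ and $\mathcal K(v(s))$ is locally bounded on $(s_*,1]$. If $s_*>0$, then $\mathcal K(v(s))\to\infty$ as $s\downarrow s_*$.
\end{prop}

\begin{proof}
Suppose $\dot v=\frac ib\Delta v+f$. Since $n_j-1\le n_{j+1}$ and $n_J=0$, integration by parts gives
\begin{equation}\label{energy}
\tfrac12\bigl(E(v)^2\bigr)^{\textstyle\cdot}\le\frac CbE(v)^2+\sum_{K\le|\nu|\le J}\Re\int\jx^{2n_{|\nu|}}D^\nu f\,\overline{D^\nu v}.
\end{equation}
Moreover, $\|\jx^n\Delta v\|_{L^\infty}\le C\|v\|_\X$ by \eqref{Sob}. Both estimates hold, uniformly in $L$, with $\jx$ replaced by $\min\{\jx,L\}$. Applying Gronwall's lemma and letting $L\to\infty$, we see that $e^{it\Delta}$ is a strongly continuous group on $\X$.

Next, \eqref{GN} gives $|fg|_{j,Q}\le C\|f\|_{L^\infty(Q)}|g|_{j,Q}+C\|g\|_{L^\infty(Q)}|f|_{j,Q}$. We combine this with \eqref{Moser}, applied to $R^nv$ with $G=F$ and $G=F'$, and we sum using \eqref{sumQ}. It follows that $F$ is Lipschitz on a ball of $\X$ around any $v$ with $\mathcal K(v)<\infty$, with radius and bounds controlled by $\mathcal K(v)$. The contraction principle yields a solution with the stated properties. It coincides with the $L^2$ solution by uniqueness.
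\end{proof}

We now turn to the estimates for functions which may vanish. Let $P_k=\varphi(D/k)$ for $k>0$, where $\varphi$ is smooth, real, radial, supported in $\{\frac12\le|\xi|\le2\}$, and $\sum_{k\in2^{\mathbb Z}}\varphi(\xi/k)=1$ for $\xi\ne0$. For $f\in L^2$ we set
\[
[f]_\sigma=\sup_{k>0}k^\sigma\|P_kf\|_{L^2},\qquad\square_hf=f(\cdot+h)+f(\cdot-h)-2f .
\]
Thus $\|f\|_{L^2}+[f]_\sigma$ is a norm on $B^\sigma_{2,\infty}$, and $[f]_\sigma\simeq\sup_h|h|^{-\sigma}\|\square_hf\|_{L^2}$ for $0<\sigma<2$. We use the following theorem of Bourdaud and Meyer \cite{BM1,BM2} (see also \cite{Os}): for real-valued $f$,
\begin{equation}\label{BM}
[\,|f|\,]_\sigma\le C[f]_\sigma,\qquad0<\sigma<\tfrac32 .
\end{equation}
In the next two lemmas and from Proposition~\ref{block} on, unless otherwise stated,
\begin{equation}\label{sigma}
N\le2,\qquad1<\sigma<\tfrac32,\qquad\theta=\min\{\alpha,\tfrac12\},\qquad q=\sigma+\theta\bigl(\sigma-\tfrac N2\bigr).
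\end{equation}
Setting $d_h=|f(\cdot+h)-f|$, we then have the embedding
\begin{equation}\label{Holder}
\|d_h\|_{L^\infty}\le C|h|^{\sigma-\frac N2}[f]_\sigma .
\end{equation}

\begin{lem}\label{Hardy}
If $f\in B^\sigma_{2,\infty}(\R^N,\C)$, then $\|d_h^{3/2}(d_h+|f|)^{-1/2}\|_{L^2}\le C|h|^\sigma[f]_\sigma$.
\end{lem}

\begin{proof}
The expression is increasing in $d_h$ and decreasing in $|f|$, so we may assume that $f$ is real. Let $h_m=2^mh$ and $f_m=f(\cdot+h_m)-f$. Since $f_{m+1}-2f_m$ is a translate of $\square_{h_m}f$ and $\sigma>1$,
\[
\|2^mf_0-f_m\|_{L^2}\le C\sum_{l<m}2^{m-l}|h_l|^\sigma[f]_\sigma\le C|h_m|^\sigma[f]_\sigma .
\]
The inequality $|f(\cdot+h_m)|+|f(\cdot-h_m)|\ge|2f_m-\square_{h_m}f|$ gives
\[
2(|f_m|-|f|)\le\square_{h_m}|f|+|\square_{h_m}f| .
\]
Hence, by \eqref{BM}, $\|(2^md_h-|f|)_+\|_{L^2}\le C|h_m|^\sigma[f]_\sigma$. For $m\ge2$, consider the set where $2^{m-2}d_h\le d_h+|f|<2^{m-1}d_h$. On this set
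\[
d_h^{3/2}(d_h+|f|)^{-1/2}\le2^{1-\frac m2}d_h\le2^{2-\frac{3m}2}(2^md_h-|f|).
\]
These sets cover $\{d_h>0\}$, and $\sum_m2^{m(\sigma-3/2)}<\infty$.
\end{proof}

\begin{lem}\label{comp}
For $f\in B^\sigma_{2,\infty}$, $\rho\ge0$ and $k>0$,
\begin{gather}
[\Phi_\rho(f)]_\sigma\le C[f]_\sigma,\qquad[F(f)]_\sigma\le C\|f\|_{L^\infty}^\alpha[f]_\sigma,\label{comp1}\\
\|P_kF(f)-F'(f)P_kf\|_{L^2}\le Ck^{-q}\|f\|_{L^\infty}^{\alpha-\theta}[f]_\sigma^{1+\theta},\label{comp2}
\end{gather}
where $C$ does not depend on $\rho$.
\end{lem}

\begin{proof}
The kernel of $P_k$ is real and has mean zero. So $P_kG(f)-G'(f)P_kf$ is the integral in $h$, against this kernel, of the remainder
\[
G(\zeta+\xi)-G(\zeta)-G'(\zeta)\xi,\qquad\zeta=f(x),\quad\xi=f(x+h)-f(x).
\]
Distinguishing the cases $|\xi|\le|\zeta|/2$ and $|\xi|>|\zeta|/2$, we see that the remainder is bounded by $C|\xi|^2(|\xi|+|\zeta|)^{-1}$ if $G=\Phi_\rho$ (by \eqref{Phi}), and by $C|\xi|^2(|\xi|+|\zeta|)^{\alpha-1}$ if $G=F$. The first bound is at most $C|\xi|^{3/2}(|\xi|+|\zeta|)^{-1/2}$. The second is at most the same quantity multiplied by $\|f\|_{L^\infty}^\alpha$, or by $|\xi|^\theta\|f\|_{L^\infty}^{\alpha-\theta}$. We conclude with Lemma~\ref{Hardy} and \eqref{Holder}.
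\end{proof}

\section{A priori estimates and global existence for \eqref{NLSb}}\label{sApr}

\begin{prop}\label{global}
Under the assumptions of Theorem~$\ref{T1}$, there exist $b_0,C$, depending on $v_0$ only through a bound on $\mathcal K(v_0)$, such that if $b\ge b_0$, then $s_*=0$ and
\begin{equation}\label{Lap}
|\Delta v|\le C|v|\quad\text{on }(0,1]\times\R^N .
\end{equation}
\end{prop}

\begin{proof}
Let $b\ge1$ and set
\[
\Lambda(s,x)=\frac1b\int_s^1\frac{\Delta v(r,x)}{v(r,x)}\,dr .
\]
By \eqref{Sob}, $\Lambda$ is continuous on $(s_*,1]$ with values in $C^2_b(\R^N)$. We work on an interval $[s_0,1]$ on which
\begin{equation}\label{boot}
\|\Lambda(s)\|_{C^2}\le\varepsilon ,
\end{equation}
where $\varepsilon>0$ is small and will be fixed in Step~2. Until then, constants do not depend on $\varepsilon$. They never depend on $b$, $s_0$ or $Q$.

\Step1 Comparison with $U=\Phi_\rho(v_0)$.\quad On a cube $Q$ we define
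\[
h=R^nv_0,\qquad m_Q=R^{-n}(1+\rho R^{-n\alpha})^{-\frac{1+i\kappa}\alpha},\qquad g=\frac v{m_Q},\qquad g_0=\frac U{m_Q}.
\]
Then $|h|\simeq1$ and $\|h\|_{C^4(Q)}\le C$. Moreover,
\[
g_0=h\,(1-\vartheta+\vartheta|h|^\alpha)^{-\frac{1+i\kappa}\alpha},\qquad\vartheta=\frac{\rho R^{-n\alpha}}{1+\rho R^{-n\alpha}}\in[0,1].
\]
This is a smooth function of $h$, uniformly in $\vartheta$. Thus $|g_0|\simeq1$, $\|g_0\|_{C^4(Q)}\le C$, and $|g_0|_{j,Q}\le C|h|_{j,Q}$ by \eqref{Moser}. In the same way, $\rho|v_0|^\alpha/(1+\rho|v_0|^\alpha)$ is bounded in $C^2(Q)$.

The function $w=e^{-i\Lambda}v$ solves $\dot w=-\frac{1+i\kappa}\alpha\dot\rho\,e^{-\alpha\Im\Lambda}F(w)$. Therefore
\begin{equation}\label{exact}
v=e^{i\Lambda}\Phi_{\tilde\rho}(v_0),\qquad\tilde\rho(s,x)=\int_s^1\dot\rho(r)e^{-\alpha\Im\Lambda(r,x)}\,dr .
\end{equation}
By \eqref{boot}, $\|\tilde\rho-\rho\|_{C^2}\le C\varepsilon\rho$. Since
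\[
\frac vU=e^{i\Lambda}\Bigl(1+\frac{(\tilde\rho-\rho)|v_0|^\alpha}{1+\rho|v_0|^\alpha}\Bigr)^{-\frac{1+i\kappa}\alpha},
\]
we obtain, for small $\varepsilon$,
\begin{equation}\label{close}
\|v/U-1\|_{C^2}+\|g-g_0\|_{C^2(Q)}\le C\varepsilon,\qquad|g|\simeq1 .
\end{equation}

\Step2 Growth of $E=E(v)$.\quad Let $|\nu|=j\in[K,J]$ and $1\le l\le j-1$. We apply \eqref{GN} to $g-g_0$ and to $g_0$. Using \eqref{close} and $\varepsilon^{1-l/j}\le(\varepsilon^{1/J})^{l/j}$, we find
\[
\|D^lg\|_{L^{2j/l}(Q)}\le C\bigl(\varepsilon^{1/J}|g|_{j,Q}+|h|_{j,Q}\bigr)^{l/j}.
\]
Now $D^\nu F(g)-F'(g)D^\nu g$ is a sum of products of a bounded function and of derivatives of $g$ whose orders lie in $[1,j-1]$ and add up to $j$. We use H\"older's inequality, the homogeneity of $F$, and the bounds $|m_Q|\le R^{-n}$ and $|m_Q|\le C\|U\|_{L^\infty}$. This gives
\begin{equation}\label{rem}
\|D^\nu F(v)-F'(v)D^\nu v\|_{L^2(Q)}\le C\|U\|_{L^\infty}^\alpha\bigl(\varepsilon^{1/J}\|D^jv\|_{L^2(Q)}+|v_0|_{j,Q}\bigr).
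\end{equation}
Let $H=1+\rho\|v_0\|_{L^\infty}^\alpha$, so that $\dot\rho\|U\|_{L^\infty}^\alpha=\dot H/H$. In \eqref{energy}, we estimate the contribution of $F'(v)D^\nu v$ by \eqref{quad} and \eqref{close}, and the rest by \eqref{rem} and \eqref{sumQ}. We obtain
\[
\dot E\le CE+\frac{\dot H}H\Bigl[\Bigl(\frac{|\kappa|}2+C\varepsilon^{1/J}\Bigr)E+C\Bigr].
\]
We fix $\varepsilon$ so small that $C\varepsilon^{1/J}\le\frac12$. Since $H\le C/s$, Gronwall's lemma yields
\begin{equation}\label{Egrowth}
E\le CH^{\frac{|\kappa|+1}2}\le Cs^{-\frac{|\kappa|+1}2}.
\end{equation}

\Step3 Conclusion.\quad We have $R^{-n}/|m_Q|\le(1+\rho)^{1/\alpha}\le Cs^{-1/\alpha}$. Hence \eqref{Egrowth} gives
\[
\|D^Kg\|_{L^2(Q)}\le Cs^{-B},\qquad B=\frac1\alpha+\frac{|\kappa|+1}2>1 .
\]
Let $\tau=2/(K-2-\frac N2)$. Assumption \eqref{nK} says precisely that $\tau B<1$. Interpolating on unit cubes between the last estimate and $\|g\|_{C^2(Q)}\le C$, we get $\|g\|_{C^4(Q)}\le Cs^{-\tau B}$. Since $\Delta v/v=\Delta g/g$ on $Q$,
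\[
\|\Lambda(s)\|_{C^2}\le\frac Cb\int_0^1r^{-\tau B}\,dr\le\frac\varepsilon2
\]
if $b$ is large. By continuity, \eqref{boot} holds on all of $(s_*,1]$. Then \eqref{close} and \eqref{Egrowth} bound $\mathcal K(v(s))$ by a power of $1/s$, so that $s_*=0$. Finally, \eqref{Lap} follows from $\|g\|_{C^2(Q)}\le C$ and $|g|\simeq1$.
\end{proof}

\section{Asymptotics for \eqref{NLSb} and proof of Theorem~\ref{T1}}\label{sAsy}

\begin{proof}[Proof of Theorem~$\ref{T1}$]
By \eqref{Lap}, $\Lambda(s)$ converges uniformly as $s\to0$ to a continuous function $\Lambda_0$, and $|\Lambda(s)-\Lambda_0|\le Cs/b$. Set $v_1=e^{i\Lambda_0}v_0$ and
\[
a(s,x)=\int_0^s\dot\rho(r)\bigl(e^{-\alpha\Im(\Lambda(r,x)-\Lambda_0(x))}-1\bigr)\,dr,\qquad a_1=a(1,\cdot).
\]
The integral converges because $\gamma<1$, and
\[
|a(s)|\le\frac Cb\,c_bs^{1-\gamma}=\frac{Cs}b(\rho+c_b).
\]
Formula \eqref{exact} now reads $v=e^{i(\Lambda-\Lambda_0)}\Phi_{\rho+a_1-a(s)}(v_1)$. We take $b$ so large that $|a_1||v_1|^\alpha\le\frac12$, and we define $\omega=\Phi_{a_1}(v_1)$. Then $|\omega/v_0-1|\le C/b$ and $\Phi_\rho(\omega)=\Phi_{\rho+a_1}(v_1)$. Consequently,
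\[
\frac v{\Phi_\rho(\omega)}=e^{i(\Lambda-\Lambda_0)}\Bigl(1-\frac{a(s)|v_1|^\alpha}{1+(\rho+a_1)|v_1|^\alpha}\Bigr)^{-\frac{1+i\kappa}\alpha}=1+O\Bigl(\frac sb\Bigr).
\]
By \eqref{pc}, this is \eqref{relative}. For any bounded $\omega\ne0$,
\begin{equation}\label{limZ}
s^{-\gamma}\|\Phi_\rho(\omega)\|_{L^\infty}^\alpha=\frac{s^{-\gamma}\|\omega\|_{L^\infty}^\alpha}{1+\rho\|\omega\|_{L^\infty}^\alpha}\longrightarrow\frac1{c_b}\qquad(s\to0).
\end{equation}
Since $t\|u\|_{L^\infty}^\alpha=ts\cdot s^{-\gamma}\|v\|_{L^\infty}^\alpha$ and $ts\to1/b$, we obtain \eqref{limit}. Finally, $|v|\simeq\min\{\jx^{-n},s^\beta\}$ for fixed large $b$. Splitting the integral at $\jx=s^{-\beta/n}$ gives $\|u\|_{L^2}=\|v\|_{L^2}\simeq s^{\beta(1-\frac N{2n})}$.
\end{proof}

\section{A priori estimates for solutions which may vanish}\label{sZer}

Replacing $v$ by $S_bv=c_b^{1/\alpha}v(\cdot/\sqrt b)$ transforms \eqref{NLSb} into
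\begin{equation}\tag{NLS$_*$}\label{NLSs}
\dot v=i\Delta v-\beta(1+i\kappa)s^{-1-\gamma}F(v),
\end{equation}
and transforms $\Phi_{\rho(s)}(\omega)$ into $\Phi_{s^{-\gamma}-1}(S_b\omega)$. Equation \eqref{NLSs} is invariant under the scaling $v^{(r)}(s,x)=r^{-\beta}v(rs,\sqrt r\,x)$. For every $p>0$,
\begin{equation}\label{scale}
[v^{(r)}(s)]_p=r^{\chi_p}[v(rs)]_p,\qquad\chi_p=\frac p2-\frac N4-\beta .
\end{equation}
We write $U(s)=\Phi_{s^{-\gamma}-1}(v(1))$.

\begin{lem}\label{ODE}
Let $\frac N2<\sigma<2$ and $0<s_0<1$. If $v$ solves \eqref{NLSs} and $\|v(s)\|_{L^\infty}\le B$ on $[s_0,1]$, then on this interval
\[
\|v(s)-U(s)\|_{L^2\cap L^\infty}\le C\sup_{s_0\le r\le1}\bigl([v(r)]_\sigma+[F(v(r))]_\sigma\bigr),
\]
where $C$ depends on $B$ and on a lower bound for $s_0$.
\end{lem}

\begin{proof}
For $0\le\tau\le1$, Bernstein's inequality gives
\[
\|(e^{i\tau\Delta}-1)f\|_{L^2\cap L^\infty}\le C\sum_{k\in2^{\mathbb Z}}\min\{1,k^2\}(1+k^{N/2})k^{-\sigma}[f]_\sigma\le C[f]_\sigma .
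\]
We may therefore replace the Schr\"odinger group by the identity in Duhamel's formula, at the cost of an error of the stated size. What remains is the integral equation satisfied by $U$. We conclude by Gronwall's lemma.
\end{proof}

Assume \eqref{sigma}. By \eqref{comp1} and a contraction argument in the $L^2$ metric, a solution with data in $B^\sigma_{2,\infty}$ stays in this space as long as it is bounded, and it is continuous in time with values in $L^\infty$. The point of the next proposition is that $C_0$ does not depend on $M$.

\begin{prop}\label{block}
There exists $C_0\ge1$ with the following property. For every $M\ge2$ there are $\mu_M,C_M>0$ such that if $v$ solves \eqref{NLSs}, $\|v(1)\|_{L^\infty}\le2$ and $\mu:=[v(1)]_\sigma\le\mu_M$, then for $\frac1M\le s\le1$ and $k>0$,
\begin{gather}
\|v(s)\|_{L^\infty}\le3s^\beta,\qquad\|v(1/M)\|_{L^\infty}\le2M^{-\beta},\label{b1}\\
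\|P_kv(s)\|_{L^2}\le C_0\|P_kv(1)\|_{L^2}+C_Mk^{-q}\mu^{1+\theta},\label{b2}\\
[v(s)]_\sigma\le C_0\mu .\label{b3}
\end{gather}
\end{prop}

\begin{proof}
Constants denoted by $C$ are independent of $M$. The number $\mu_M$ is decreased several times.

\Step1 Proof of \eqref{b1}.\quad As long as $\|v\|_{L^\infty}\le3$, estimate \eqref{comp1}, Gronwall's lemma and Lemma~\ref{ODE} give
\begin{equation}\label{crude}
[v(s)]_\sigma+\|v(s)-U(s)\|_{L^2\cap L^\infty}\le C_M\mu .
\end{equation}
On the other hand, $|U(s)|^{-\alpha}\ge2^{-\alpha}+s^{-\gamma}-1$. Hence $\|U(s)\|_{L^\infty}\le2s^\beta$, and at $s=1/M$ this holds with a positive margin depending only on $M$. If $\mu_M$ is small, then \eqref{b1} and \eqref{crude} hold on $[1/M,1]$ by continuity.

\Step2 Proof of \eqref{b2}.\quad Let $w=P_kv$. The map $F'$ is $\theta$-H\"older continuous on bounded sets. By \eqref{comp2} and \eqref{crude},
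\begin{equation}\label{eqw}
\dot w=i\Delta w-\beta(1+i\kappa)s^{-1-\gamma}F'(U)w+\mathcal R,\qquad\|\mathcal R\|_{L^2}\le C_M\mu^\theta\bigl(\|w\|_{L^2}+k^{-q}\mu\bigr).
\end{equation}
We distinguish the times at which $k^2s\ge L$ from those at which $k^2s\le L$. Here $L\ge1$ is a large constant independent of $M$.

Suppose first that $k^2s\ge L$. By \eqref{Fprime}, the coefficient of $\bar w$ in \eqref{eqw} is $-a$, where
\[
a=\tfrac\gamma2(1+i\kappa)s^{-1-\gamma}|U|^{\alpha-2}U^2,
\]
and the coefficient of $w$ has nonpositive real part. Let $\tilde a$ be the convolution of $a$ in $x$ with a fixed mollifier. Since $|U|\le2s^\beta$ and $|\dot U|\le C|U|/s$, we have $|\tilde a|\le C/s$ and $|\dot{\tilde a}|\le C/s^2$. By \eqref{Phi} and \eqref{Holder}, $|\tilde a-a|+|\nabla\tilde a|+|\Delta\tilde a|\le C_M\mu^\theta$. It follows that
\[
\bigl(\|w\|_{L^2}^2\bigr)^{\textstyle\cdot}\le-2\Re\int\bar{\tilde a}\,w^2+C_M\mu^\theta\|w\|_{L^2}^2+2\|\mathcal R\|_{L^2}\|w\|_{L^2}.
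\]
To cancel the first term on the right, we introduce
\[
\mathcal N=\int\bar{\tilde a}\,w\,\Delta^{-1}w,\qquad|\mathcal N|\le\frac C{k^2s}\|w\|_{L^2}^2 .
\]
We fix $L$ so that $|\mathcal N|\le\frac12\|w\|_{L^2}^2$. The function $\dot w-i\Delta w$ has frequencies in $\{k/2\le|\xi|\le2k\}$, and its $L^2$ norm is at most $Cs^{-1}\|w\|_{L^2}+\|\mathcal R\|_{L^2}$. We differentiate $\mathcal N$ and integrate by parts twice in $\int\bar{\tilde a}\,\Delta w\,\Delta^{-1}w$. Since $k\ge1$, this gives
\[
\Bigl|\dot{\mathcal N}-2i\int\bar{\tilde a}\,w^2\Bigr|\le\Bigl(\frac C{k^2s^2}+C_M\mu^\theta\Bigr)\|w\|_{L^2}^2+C\|\mathcal R\|_{L^2}\|w\|_{L^2}.
\]
Thus $\mathcal E=\|w\|_{L^2}^2+\Im\mathcal N$ is comparable to $\|w\|_{L^2}^2$ and satisfies
\[
\dot{\mathcal E}\le\Bigl(\frac C{k^2s^2}+C_M\mu^\theta\Bigr)\mathcal E+C_Mk^{-q}\mu^{1+\theta}\mathcal E^{1/2}.
\]
We may assume that $C_M\mu^\theta\le1$. Since $\int_{L/k^2}^\infty k^{-2}s^{-2}ds=1/L$, estimate \eqref{b2} follows for $k^2s\ge L$.

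Suppose now that $s\le s_k:=\min\{1,L/k^2\}$. We regard $i\Delta w+\mathcal R$ as a source term in \eqref{eqw}. The remaining linear ordinary differential equation has the propagator $\Phi'_{s^{-\gamma}-r^{-\gamma}}(U(r))$ from time $r$ to time $s$, and this is bounded by \eqref{Phi}. Hence
\[
\|w(s)\|_{L^2}\le C\|w(s_k)\|_{L^2}+C\int_s^{s_k}(k^2+1)\|w(r)\|_{L^2}\,dr+C_Mk^{-q}\mu^{1+\theta}.
\]
As $k^2s_k\le L$, Gronwall's lemma completes the proof of \eqref{b2}.

\Step3 Proof of \eqref{b3}.\quad For $k\le k_0$, \eqref{comp1} and \eqref{crude} give
\[
k^\sigma\|P_kv(s)\|_{L^2}\le[U(s)]_\sigma+C_Mk_0^\sigma\mu\le(C+C_Mk_0^\sigma)\mu .
\]
For $k\ge k_0$, \eqref{b2} gives $k^\sigma\|P_kv(s)\|_{L^2}\le(C+C_Mk_0^{\sigma-q}\mu^\theta)\mu$. We choose first $k_0$ and then $\mu_M$ small in terms of $M$.
\end{proof}

\begin{cor}\label{iter}
Given $\eta>0$, there exist $\varepsilon_1,C>0$ with the following property. Let $0<r\le1$, and let $v$ solve \eqref{NLSs} with $\|v(1)\|_{L^\infty}\le2$ and $[v(1)]_\sigma\le A$, where $A\max\{1,r^{\chi_\sigma-\eta}\}\le\varepsilon_1$. Then for $r\le s\le1$,
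\begin{gather}
\|v(s)\|_{L^\infty}\le3s^\beta,\qquad[v(s)]_\sigma\le CAs^{-\eta},\label{i1}\\
[v(s)]_q\le Cs^{-\eta}\bigl([v(1)]_q+A(As^{-\beta-\eta})^\theta\bigr).\label{i2}
\end{gather}
\end{cor}

\begin{proof}
Fix $M\ge2$ with $M^\eta\ge C_0$, and let $\varepsilon_1=\mu_M$ and $s_j=M^{-j}$. Suppose that $s_j\ge r$, $\|v(s_j)\|_{L^\infty}\le2s_j^\beta$ and $[v(s_j)]_\sigma\le As_j^{-\eta}$. By \eqref{scale}, Proposition~\ref{block} applies to $v^{(s_j)}$. It gives \eqref{i1} on $[s_{j+1},s_j]$, and it gives the two induction hypotheses at $s_{j+1}$.

Since $(1+\theta)\chi_\sigma-\chi_q=-\theta\beta$, estimate \eqref{b2} becomes
\[
[v(s)]_q\le C_0[v(s_j)]_q+C_Ms_j^{-\eta}A(As_j^{-\beta-\eta})^\theta,\qquad s_{j+1}\le s\le s_j .
\]
Multiplying by $s_{j+1}^\eta$ and summing a geometric series, we obtain \eqref{i2}.
\end{proof}

\section{Asymptotics for \eqref{NLSs} and proof of Theorem~\ref{T2}}\label{sAsy2}

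\begin{prop}\label{shadow}
Let $\frac N2<\sigma<2$ and $0\le\eta<\chi_\sigma$. Let $v\in C((0,1],L^2)$ be a solution of \eqref{NLSs} such that
\begin{equation}\label{hyp}
\|v(s)\|_{L^\infty}\le Cs^\beta,\qquad[v(s)]_\sigma+s^{-\gamma}[F(v(s))]_\sigma\le Cs^{-\eta}.
\end{equation}
Then there exists $\omega\in L^2\cap L^\infty$ such that, for every $\delta<\min\{\gamma,\chi_\sigma-\eta\}$,
\begin{equation}\label{vasym}
\|v(s)-\Phi_{s^{-\gamma}-1}(\omega)\|_{L^2\cap L^\infty}\le Cs^{\beta+\delta},\qquad0<s\le1 .
\end{equation}
If $v(1)\ne0$, then $\omega\ne0$.
\end{prop}

\begin{proof}
\Step1 Reduction to a recurrence.\quad Lemma~\ref{ODE}, applied to $v^{(r)}$, shows that
\begin{equation}\label{onestep}
\|v(s)-\Phi_{s^{-\gamma}-r^{-\gamma}}(v(r))\|_{L^2\cap L^\infty}\le Cr^{\beta+\chi_\sigma-\eta},\qquad r/2\le s\le r\le1 .
\end{equation}
Let $\zeta_j=2^{j\beta}v(2^{-j})$ and $T=2^\beta\Phi_{2^\gamma-1}$. The functions $\zeta_j$ are uniformly bounded, and
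\[
\zeta_{j+1}=T(\zeta_j)+e_j,\qquad\|e_j\|_{L^2\cap L^\infty}\le C2^{-j(\chi_\sigma-\eta)} .
\]
We claim that, for some $j_0$, there is a measurable family of exact orbits $\xi_{j+1}=T(\xi_j)$ with $|\xi_{j_0}|\le\frac12$ such that, pointwise and for $j\ge j_0$,
\begin{equation}\label{claim}
|\zeta_j-\xi_j|\le C\sum_{l\ge j_0}\min\{1,2^{-\gamma(j-l)}\}|e_l|+C2^{-\gamma j}|\zeta_{j_0}| .
\end{equation}
The map $T$ is a bijection of the open unit disc with $|T^{-1}(\zeta)|\le|\zeta|$. So the claim shows that $\omega=T^{-j_0}(\xi_{j_0})$ belongs to $L^2\cap L^\infty$. Since $T^j=2^{j\beta}\Phi_{2^{j\gamma}-1}$, it also gives \eqref{vasym} at the times $s=2^{-j}$. The other times follow from \eqref{onestep} and \eqref{Phi}.

\Step2 Proof of the claim.\quad At rank $j$ we make the change of variable $\zeta\mapsto2^{ij\kappa\beta}|\zeta|^{-i\kappa}\zeta$. It preserves the modulus, it is bi-Lipschitz uniformly in $j$, and it transforms $T$ into the same map with $\kappa=0$. We may thus assume that
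\[
T(\zeta)=G(|\zeta|)\frac\zeta{|\zeta|},\qquad G(r)^{-\alpha}-1=2^{-\gamma}(r^{-\alpha}-1).
\]
The function $G$ is increasing, and $G(r)>r$ on $(0,1)$. As $T'(0)=2^\beta\,\mathrm{Id}$, there exists $r_0>0$ with $2G(r_0)\le\frac12$ such that $T^{-1}$ is a strict contraction on $\mathcal D=\{|\zeta|\le2G(r_0)\}$. We choose $j_0$ so that $|e_j|\le G(r_0)-r_0$ for $j\ge j_0$. Fix $x$, and let $j_1\in[j_0,\infty]$ be the first index such that $|\zeta_{j_1}(x)|>r_0$.

If $j_1=\infty$, we take $\xi_j=0$. Iterating $\zeta_j=T^{-1}(\zeta_{j+1}-e_j)$ gives $|\zeta_j|\le\sum_{l\ge j}|e_l|$.

If $j_1<\infty$, then $|\zeta_j|>r_0$ for all $j\ge j_1$. Hence $\zeta_j/|\zeta_j|$ converges to some $p$, with an error at most $C\sum_{l\ge j}|e_l|$. Moreover,
\[
|\zeta_{j+1}|^{-\alpha}-1=2^{-\gamma}(|\zeta_j|^{-\alpha}-1)+O(|e_j|),\qquad j\ge j_1 .
\]
We take the orbit through $\xi_{j_1}=p\min\{|\zeta_{j_1}|,\frac12\}$. The numbers $|\xi_j|^{-\alpha}-1$ satisfy the same recurrence without error term. Also, $|\xi_{j_1}|=|\zeta_{j_1}|$ unless $j_1=j_0$ and $|\zeta_{j_0}|>\frac12$. This proves \eqref{claim} for $j\ge j_1$.

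For $j_0\le j<j_1$, the points $T(\zeta_j)$ and $\xi_{j+1}$ lie in $\mathcal D$, so that $|\zeta_j-\xi_j|\le|\zeta_{j+1}-\xi_{j+1}|+|e_j|$. Since $|\zeta_{j_1}-\xi_{j_1}|\le C\sum_{l\ge j_1}|e_l|$, estimate \eqref{claim} holds for these $j$ as well.

\Step3 Nontriviality.\quad If $\omega=0$, then $\int_0^1s^{-1-\gamma}\|v(s)\|_{L^\infty}^\alpha ds<\infty$ by \eqref{vasym}. The identity $(\|v\|_{L^2}^2)^{\textstyle\cdot}=-2\beta s^{-1-\gamma}\int|v|^{\alpha+2}$ then gives $\|v(s)\|_{L^2}\ge c\|v(1)\|_{L^2}$ with $c>0$. But $\|v(s)\|_{L^2}\to0$ by \eqref{vasym}, so $v(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T2}$]
By \eqref{pc} and \eqref{limZ}, it suffices to verify \eqref{hyp} for the solution of \eqref{NLSs} with $v(1)=S_bv_0$.

In case (i), the condition $\alpha>\frac4{N+3}$ means that $\chi_{3/2}>0$. We choose $\sigma\in(1,\frac32)$ with $\chi_\sigma>0$, and we let $\eta=\chi_\sigma/2$. Since $b\ge1$ and $\sigma>\frac N2$,
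\[
\|S_bv_0\|_{L^\infty}+[S_bv_0]_\sigma\le Cb^{-1/\alpha}\|v_0\|_{H^{3/2}}\le C\varepsilon_0 .
\]
If $\varepsilon_0$ is small, Corollary~\ref{iter} applies for all $r\in(0,1]$. Then \eqref{hyp} follows from \eqref{i1} and \eqref{comp1}.

In case (ii), $v_0\in H^1$, and $\|\partial_xv(s)\|_{L^2}\le\|\partial_xv(1)\|_{L^2}$ by \eqref{quad} and \eqref{strong}. By \cite[Theorem~1.2]{LZ}, if $N=1$, $\frac43<\alpha<2$, \eqref{strong} holds and $\jx u_0\in L^2$, then $\|u(t)\|_{L^\infty}\le Ct^{-1/\alpha}$ for $t\ge1$. Hence $\|v(s)\|_{L^\infty}\le Cs^\beta$. Since $[f]_1\le C\|\partial_xf\|_{L^2}$, we obtain \eqref{hyp} with $\sigma=1$ and $\eta=0$. Finally, $\chi_1=\frac34-\frac1\alpha>0$.
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{sCex}

Here $N=1$ and $\alpha\le1$, so that $\beta\ge\frac12$. We fix $\psi\in C_c^\infty((1,2))$ with $\psi\ge0$ and $\int\psi=1$. Given a solution of \eqref{NLSs} and $0<r\le\frac12$, we set $W_r=\int\psi(s)v(rs)\,ds$. For an integer $m\ge2$, let $\mathcal F_m$ be the set of initial values $v(1)\in H^1(\R)$ such that
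\begin{equation}\label{flat}
\|\partial_xW_r\|_{L^\infty}\le r^{\beta-\frac12+\frac1m}\quad\text{for all }0<r\le\tfrac1m .
\end{equation}
The sets $\mathcal F_m$ increase with $m$ and are invariant under translations.

\begin{proof}[Proof of Theorem~$\ref{T3}$]
\Step1 A solution which has a profile satisfies \eqref{flat} for large $m$.\quad Suppose that $\|v(s)-Z(s)\|_{L^\infty}\le Cs^{\beta+\delta}$ for small $s$, where $Z=\Phi_{s^{-\gamma}-1}(\omega)$. For any $\omega$ we have $|Z|\le Cs^\beta$ when $s\le\frac12$, and
\[
i\partial_x^2v=(v-Z)^{\textstyle\cdot}+\beta(1+i\kappa)s^{-1-\gamma}(F(v)-F(Z)).
\]
Averaging in time and integrating by parts, we obtain $\|\partial_x^2W_r\|_{L^\infty}\le Cr^{\beta-1+\delta}$ for small $r$. Since $\|W_r\|_{L^\infty}\le Cr^\beta$, Landau's inequality gives $\|\partial_xW_r\|_{L^\infty}\le Cr^{\beta-\frac12+\frac\delta2}$.

It is therefore enough to show that each of the sets
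\[
\mathcal G_m=\{v_0\in H^\infty;\ S_bv_0\in\mathcal F_m\text{ for some }b\in[\tfrac1m,m]\}
\]
is closed and has empty interior in the Fr\'echet space $H^\infty$. The theorem then follows from Baire's theorem.

\Step2 If $\mathcal G_m$ has an interior point, then it is a neighborhood of $0$.\quad On each interval $[r,1]$, the $L^4L^\infty$ Strichartz norm of a solution is controlled by $\|v(1)\|_{L^2}$. By Gronwall's lemma, solutions with data bounded in $H^1$ are thus bounded in $C([r,1],H^1)$. By Ascoli's theorem and uniqueness in $L^\infty H^1$, weak $H^1$ convergence of the data implies locally uniform convergence of the solutions. Hence $\mathcal F_m$ is sequentially weakly closed in $H^1$. Since $[\frac1m,m]$ is compact, $\mathcal G_m$ contains every element of $H^\infty$ which is a weak $H^1$ limit of a sequence in $\mathcal G_m$. In particular, $\mathcal G_m$ is closed.

Suppose that $\mathcal G_m$ contains $v_0+\mathcal O$, where $\mathcal O=\{\phi\in H^\infty;\ \|\phi\|_{H^l}<c\}$. By translation invariance, $v_0(\cdot+y)+\phi\in\mathcal G_m$ for all $\phi\in\mathcal O$ and $y\in\R$. Letting $y\to\infty$, we obtain $\mathcal O\subset\mathcal G_m$.

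\Step3 $\mathcal G_m$ is not a neighborhood of $0$.\quad Let $\phi(x)=xe^{-x^2}$ and $\varepsilon=\frac1{2m}$. For small $r>0$, set $A=r^{\beta-\frac12+\varepsilon}$, so that $A\to0$ as $r\to0$. We show that $A\phi\notin\mathcal G_m$.

Let $b\in[\frac1m,m]$ and let $v$ be the solution of \eqref{NLSs} with $v(1)=AS_b\phi$. It is odd in $x$. All the estimates below are uniform in $b$. We fix $0<\eta<\varepsilon\theta/3$ and $\sigma=\frac32-2\eta$. Then
\[
q\ge\tfrac32+\theta-3\eta>\tfrac32,\qquad Ar^{\chi_\sigma-\eta}=r^{\varepsilon-2\eta}\to0 .
\]
So Corollary~\ref{iter} applies on $[r,1]$, with $A$ replaced by $CA$. Write $X=As^{-\beta-\eta}$. From \eqref{i1}, \eqref{i2} and $\|v\|_{L^\infty}\le C(\|v\|_{L^2}+[v]_\sigma)\le CAs^{-\eta}$, we get
\[
s^{-\beta}\|v(s)\|_{L^\infty}\le C\min\{1,X\},\qquad[v(s)]_q\le CAs^{-\eta}(1+X^\theta).
\]
Together with \eqref{comp2}, this gives
\begin{equation}\label{Fq}
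s^{-\gamma}[F(v)]_q\le Cs^{-\gamma}\bigl(\|v\|_{L^\infty}^\alpha[v]_q+\|v\|_{L^\infty}^{\alpha-\theta}[v]_\sigma^{1+\theta}\bigr)\le CAs^{-\eta}X^\theta .
\end{equation}

Since $q>\frac32$, $v(s)$ is of class $C^1$. As $v(s,0)=0$, the function $f=F(v(s))$ satisfies $f'(0)=0$. Therefore, for $0\le\tau\le s$,
\[
|\partial_xe^{i\tau\Delta}f(0)|\le C\sum_{k\in2^{\mathbb Z}}\min\{1,sk^2\}k^{\frac32-q}[f]_q\le Cs^{\frac{\theta-3\eta}2}[f]_q .
\]
We insert this estimate and \eqref{Fq} in Duhamel's formula. Using $\beta\ge\frac12$, we find for $r\le s\le2r$
\[
\bigl|\partial_xv(s,0)-\partial_xe^{i(1-s)\Delta}v(1)(0)\bigr|\le CA^{1+\theta}\int_r^1\tau^{-1+\theta(\frac12-\beta)-3\eta}\,d\tau\le CAr^{\varepsilon\theta-3\eta}=o(A).
\]
On the other hand, an explicit Gaussian computation gives
\[
\partial_xe^{i(1-s)\Delta}v(1)(0)=A\,c_b^{1/\alpha}b^{-\frac12}\Bigl(1+\frac{4i(1-s)}b\Bigr)^{-\frac32}.
\]
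Hence $|\partial_xW_r(0)|\ge cA$ for small $r$, with $c>0$ independent of $r$ and $b$. Estimate \eqref{flat} would require $|\partial_xW_r(0)|\le Ar^\varepsilon$. So $A\phi\notin\mathcal G_m$ for small $r$. By Step~2, $\mathcal G_m$ has empty interior.
\end{proof}

\end{document}
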